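\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\title{Jordan Blocks, Valuations, and the Optimal Hypothesis
for Colon-Ideal Noncontainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

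\begin{document}
\maketitle

\begin{abstract}
Let \(R\) be a regular ring of any characteristic and let \(f\) be integral
over an ideal \(I\). We prove that
\(I:f^j\not\subseteq(I:f^{j-1})+(f)\) whenever \(f^{j-1}\notin I\).
It suffices that the \L ojasiewicz exponent of \(f\) with respect to \(I\)
be less than \(2\), and this threshold is optimal. Zhang's theorem on
nilpotent elements with zero differential in characteristic zero gives one
Jordan block of size one. We obtain blocks of every size up to the nilpotence
index, on every finitely generated module, and bound their number from
below. The main tool is a valuative constraint on annihilators of modules
of finite projective dimension over a hypersurface.
\end{abstract}

\section{Introduction}

Let \(f\) be a power series with an isolated critical point over a field
\(k\) of characteristic zero, with Jacobian ideal \(J_f\). The noncontainment
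\(J_f:f\not\subseteq(J_f,f)\) was conjectured by Hassanzadeh, Nasrollah Nejad,
and Simis, who settled the case of two variables
\cite[Conjecture~3.6 and Proposition~3.7]{HNS}. Zhang \cite{Z} proved the
conjecture in the following general form; see also Zhang and Zuo \cite{ZZ}.
If \(A=R/I\ne0\) is a Noetherian \(k\)-algebra and \(a=[f]\) is nilpotent
with \(d_{A/k}a=0\), then
\begin{equation}\label{eq:old}
I:f\not\subseteq(I,f).
\end{equation}
For finite-dimensional \(A\), this says that multiplication by \(a\) has a
Jordan block of size one. The proof computes a trace, and it depends on both
the characteristic and the differential condition.

We show that the underlying obstruction is valuative and exists in every
characteristic. The \L ojasiewicz exponent of \(f\) with respect to \(I\) is
\[
\cL_I(f)=\inf\{p/q:\ p,q\ge1,\ f^p\in\overline{I^q}\},
\]
where the bar denotes integral closure. Thus \(f\in\overline I\) implies
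\(\cL_I(f)\le1\). When an element \(a\) acts on a module \(M\), put
\[
B_j(M)=\ker\bigl(a:a^{j-1}M/a^jM\longrightarrow a^jM/a^{j+1}M\bigr)
\qquad(j\ge1).
\]
For a nilpotent operator on a finite-dimensional space, \(b_j=\dim B_j(M)\)
is the number of Jordan blocks of size \(j\).

\begin{theorem}\label{thm:main}
Let \(R\) be a regular Noetherian ring, \(I\) an ideal, and \(f\in R\).
If \(\cL_I(f)<2\), in particular if \(f\in\overline I\), then
\[
\boxed{I:f^j\not\subseteq(I:f^{j-1})+(f)
\quad\text{for every }j\ge1\text{ with }f^{j-1}\notin I.}
\]
More generally, let \(s\ge2\) be an integer.
\begin{enumerate}
\item[\rm(a)] If \(\cL_I(f)<s\) and \(M\) is a finitely generated
\(R/I\)-module with \(f^{j-1}M\ne0\), then at least one of
\(B_j(M),\ldots,B_{j+s-2}(M)\) is nonzero.
\item[\rm(b)] Suppose that \((R,\m)\) is local, \(I\) is \(\m\)-primary,
\(f\in\m\), and \(\cL_I(f)\ge s\). Then some nonzero \(R/I\)-module \(M\) of
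finite length has \(B_j(M)=0\) for all \(j\ne s\).
\end{enumerate}
\end{theorem}

So for \(\m\)-primary \(I\) and \(f\in\m\), every nonzero finitely generated
\(R/I\)-module has a block of size one \emph{if and only if} \(\cL_I(f)<2\).
In the differential setting of \cite{Z}, we obtain all block sizes and also
count the blocks.

\begin{theorem}\label{thm:diff}
Let \(A\) be a Noetherian algebra over a field \(k\) of characteristic zero,
let \(a\in A\), and let \(M\) be a finitely generated \(A\)-module.
\begin{enumerate}
\item[\rm(a)] If \(da\in a\Omega_{A/k}\), then \(B_j(M)\ne0\) whenever
\(a^{j-1}M\ne a^jM\).
\item[\rm(b)] Suppose that \(A=k[x_1,\ldots,x_n]/I\), with \(n\ge1\) and
\(I\) primary to \((x_1,\ldots,x_n)\), and that \(a\) is nilpotent with
\(da=0\). Then, for all \(j\ge1\),
\[
\boxed{b_j\ge2^{-n}\,(b_j+b_{j+1}+\cdots)^{1/(4n)}.}
\]
\end{enumerate}
\end{theorem}

The case \(j=1\), \(M=A\) of part (a) contains \eqref{eq:old}. By part (b), in
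any fixed number of variables the number of size-one blocks on the Milnor
algebra tends to infinity with the Tjurina number. The hypothesis of
Theorem~\ref{thm:main} is sharp; we make no such claim for the exponent
\(1/(4n)\).

Section~\ref{sec:background} fixes notation and reviews related work.
Section~\ref{sec:exact} turns missing block sizes into a module of finite
projective dimension, and Section~\ref{sec:rigidity} attaches a valuation to
such a module. Parts (a) of both theorems follow in Section~\ref{sec:colon}.
Section~\ref{sec:count} counts blocks, Section~\ref{sec:jacobian} returns to
singularities, and Section~\ref{sec:sharp} proves optimality.

\section{Background}\label{sec:background}

Rings are commutative, \(\ell\) denotes length, and DVR stands for discrete
valuation ring. Multiplication by \(a^{j-1}\) identifies
\(M/((0:_Ma^{j-1})+aM)\) with \(a^{j-1}M/a^jM\). Hence
\begin{equation}\label{eq:dictionary}
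B_j(M)\simeq\frac{(0:_Ma^j)+aM}{(0:_Ma^{j-1})+aM},
\qquad
B_j(R/I)\simeq\frac{(I:f^j)+(f)}{(I:f^{j-1})+(f)}.
\end{equation}

We use three facts from \cite[Chapter~6 and Section~7.1]{HS}. A Noetherian
local domain that is not a field is dominated by a DVR of its fraction field.
In a Noetherian domain, integral dependence on an ideal can be tested on the
DVRs between the ring and its fraction field. Finally, a formal power series
in characteristic zero, or a convergent complex one, with \(f(0)=0\) satisfies
\begin{equation}\label{eq:gradient}
f\in\overline{\m J_f}.
\end{equation}

Apart from \cite{Z,ZZ}, the closest result is the sharp bound of Ma and Zuo
\cite{MZ} for the ratio of the Milnor number \(\mu\) to the Tjurina number
\(\tau\). On the Milnor algebra one has \(b_1\ge2\tau-\mu\). Their bound
therefore makes \(b_1\) at least a fixed positive multiple of \(\mu\) for
isolated singularities with \(f\in\overline{J_f}\) in at most six variables.
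In more variables their constant exceeds \(2\), and this argument gives nothing.

Shamash \cite{Sh} showed that a nonzero finitely generated module \(N\) over a
hypersurface \(R/(w)\) has infinite projective dimension if
\(w\in\m\Ann_RN\). For modules of finite length,
Theorem~\ref{thm:rigidity} extends this to \(w\in\overline{\m\Ann_RN}\).
Its proof uses the generic hypersurface, familiar from the theory of support
varieties \cite{Av,BW}, and the cancellation of Euler characteristics behind
Hochster's theta invariant \cite{Ho}. We apply them on a blow-up.

\section{Exact modules and finite projective dimension}\label{sec:exact}

Let \(s\ge2\). Call a module \(N\) \emph{\(s\)-exact} for \(a\) if
\[
0:_Na=a^{s-1}N\qquad\text{and}\qquad0:_Na^{s-1}=aN.
\]
In finite dimension this means that all Jordan blocks have size \(s\). The
property is preserved by localization. It implies \(a^sN=0\), and also
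\(aN\ne0\) unless \(N=0\). The first lemma extends the passage to \(A/(a^2)\)
in \cite[Lemma~3.1]{Z}.

\begin{lemma}\label{lem:subquotient}
If \(a^{j-1}M\ne a^jM\) and \(B_j(M)=\cdots=B_{j+s-2}(M)=0\), then
\(N=a^{j-1}M/a^{j-1+s}M\) is nonzero and \(s\)-exact.
\end{lemma}
\begin{proof}
Clearly \(N\ne0\) and \(a^sN=0\). For \(1\le i\le s-1\) we have
\(B_i(N)=B_{j-1+i}(M)=0\). By \eqref{eq:dictionary}, this gives
\(0:_Na^{s-1}=aN\). Now let \(ax=0\) and \(x=a^iy\), with \(0\le i\le s-2\).
Then \(a^{s-1}y=0\), so \(y\in aN\) and \(x\in a^{i+1}N\). Induction on \(i\)
gives \(0:_Na=a^{s-1}N\).
\end{proof}

The next lemma is close to known facts about weak liftings \cite{ADS,Dao}.
We give a direct proof.

\begin{lemma}\label{lem:pd}
Let \((R,\m,k)\) be a regular local ring and \(0\ne f\in\m\). A finitely
generated module \(N\) that is \(s\)-exact for \(f\) has finite projective
dimension over \(S=R/(f^s)\).
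\end{lemma}
\begin{proof}
The free resolution of \(R/(f)\) over \(S\) has differentials
\(f,f^{s-1},f,\ldots\). Hence \(N\Lotimes_SR/(f)\simeq N/fN\).

Let \(K\) be the Koszul resolution of \(k\) over \(R\). The complexes
\(K\otimes S\) and \(X=K\otimes R/(f)\) have homology \(k\) in degrees \(0\)
and \(1\), and none elsewhere. The natural map \(K\otimes S\to X\) is the
identity on \(H_0\). On \(H_1\) it is the map
\((f^s)/\m(f^s)\to(f)/\m(f)\), which is zero.

In the derived category of \(S\), consider the truncation triangle
\(k[1]\to K\otimes S\to k\). Since \(H_i(X)=0\) for \(i>1\), a morphism
\(k[1]\to X\) is determined by its effect on \(H_1\). So \(K\otimes S\to X\)
factors through \(k\), and \(k\) is a retract of \(X\). Therefore
\(N\Lotimes_Sk\) is a retract of the bounded complex
\(N\Lotimes_SX\simeq K\otimes N/fN\).
\end{proof}

\section{Valuative rigidity over regular rings}\label{sec:rigidity}

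If \(N=\widetilde N/w\widetilde N\) for a finitely generated module
\(\widetilde N\) on which \(w\) is a nonzerodivisor, then the support of
\(\widetilde N\) carries a valuation in which \(w\) divides \(\Ann N\). Such a
lifting need not exist, even when \(N\) has finite projective dimension over
\(R/(w)\). We prove that the valuation exists nevertheless.

\begin{theorem}\label{thm:rigidity}
Let \((R,\m,k)\) be a regular local ring and \(0\ne w\in\m\). Let \(N\ne0\) be
an \(R/(w)\)-module of finite length and finite projective dimension, and put
\(I=\Ann_RN\). Then there is a DVR \(V\supseteq R\) dominating \(R\) such that
\[
\boxed{IV=wV.}
\]
\end{theorem}
\begin{proof}
Write \(I=(g_1,\ldots,g_r)\) with all \(g_i\ne0\), and note that \(w\in I\).
Let \(Y\) be the blow-up of \(\Spec R\) along \(I\), with charts
\(Y_i=\Spec R[I/g_i]\). Let \(E\) be its closed fibre, with the reduced
structure. If \(w\) generates \(I\cO_{Y,y}\) for some \(y\in E\), we take for
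\(V\) a DVR dominating \(\cO_{Y,y}\). Assume that there is no such point, so that
\begin{equation}\label{eq:vanish}
w/g_i=0\quad\text{on }E\cap Y_i\quad\text{for every }i.
\end{equation}

For a Noetherian \(R\)-scheme \(T\), let \(G(T)\) be the Grothendieck group of
coherent sheaves killed by a power of \(\m\). By d\'evissage,
\(G(Y)=G_0(E)\). Put
\[
\alpha=\sum_i(-1)^i[\Tor_i^R(N,\cO_Y)]\in G(Y).
\]
We show that \(\alpha\) is nonzero and yet lies in the kernel of an injective map.

\emph{Step 1: \(\alpha\ne0\).}
Since \(Y\) is proper over \(R\), the Euler characteristic
\(\chi(\mathcal F)=\sum_q(-1)^q\ell(H^q(Y,\mathcal F))\) is defined on \(G(Y)\).
Tensor a finite free resolution of \(N\) over \(R\) with the \v Cech complex of
\(\cO_Y\). The two spectral sequences of this double complex give
\[
\chi(\alpha)=\sum_{i,q}(-1)^{i+q}\,
\ell\bigl(\Tor_i^R(N,H^q(Y,\cO_Y))\bigr).
\]
For a finitely generated \(R\)-module \(L\), a finite free resolution of \(L\)
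shows that \(\sum_i(-1)^i\ell(\Tor_i^R(N,L))=\ell(N)\rank L\). As
\(Y\to\Spec R\) is birational, \(H^q(Y,\cO_Y)\) has rank one for \(q=0\) and
rank zero for \(q>0\). Thus \(\chi(\alpha)=\ell(N)\ne0\).

\emph{Step 2: the generic hypersurface.}
Put
\[
P=R[u_1,\ldots,u_r],\qquad W=w+\sum_iu_ig_i,\qquad
\bar P=P/(W),\qquad N'=N\otimes_RP.
\]
Then \(N'\) is a \(\bar P\)-module. At the maximal ideal
\(\mathfrak M=(\m,u_1,\ldots,u_r)\), the sequence \(u_1,\ldots,u_r\) is regular
on \(\bar P\) and on \(N'\), with quotients \(R/(w)\) and \(N\). Hence
\(N'_{\mathfrak M}\) has finite projective dimension over
\(\bar P_{\mathfrak M}\). Choose \(h\in P\setminus\mathfrak M\) such that
\(N'_h\) has finite projective dimension over \(\bar P_h\).

Let \(Z\subseteq Y\times\mathbb A^r\) be the closed subscheme defined over
\(Y_i\) by \(W/g_i=0\), and let \(U\subseteq Z\) be the open set \(h\ne0\).
Then \(U\) is a \(\bar P_h\)-scheme. The coefficient of \(u_i\) in \(W/g_i\) is
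\(1\), so the projection \(p:U\to Y\) is smooth.

\emph{Step 3: \(p^*:G(Y)\to G(U)\) is injective.}
Put \(U_E=U\times_YE\). D\'evissage identifies \(p^*\) with the flat pullback
\(G_0(E)\to G_0(U_E)\). By \eqref{eq:vanish}, the equations \(u=0\) define a
morphism \(E\to Z\). Its image lies over \(\mathfrak M\), hence in \(U\). We
obtain a section \(\sigma\) of the smooth morphism \(U_E\to E\). Such a section
is a regular closed immersion, so derived pullback defines
\(\sigma^*:G_0(U_E)\to G_0(E)\), and \(\sigma^*p^*\) is the identity.

\emph{Step 4: \(p^*\alpha=0\).}
By flatness of \(p\), the class \(p^*\alpha\) is the alternating sum of the
homology sheaves of \(N\Lotimes_R\cO_U\simeq N'\Lotimes_P\cO_U\). Since \(W\)
is a nonzerodivisor of \(P\) and kills \(N'\), there is a triangle
\(N'[1]\to N'\Lotimes_P\bar P\to N'\) over \(\bar P\). With
\(\mathcal C=N'\Lotimes_{\bar P}\cO_U\), it yields a triangle
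\[
\mathcal C[1]\longrightarrow N'\Lotimes_P\cO_U\longrightarrow\mathcal C.
\]
The homology sheaves of \(\mathcal C\) are coherent and killed by the
\(\m\)-primary ideal \(I\). By Step~2, only finitely many are nonzero. Hence
\(\mathcal C\) has a class in \(G(U)\), and
\(p^*\alpha=[\mathcal C]-[\mathcal C]=0\). This contradicts Steps 1 and 3.
\end{proof}

The following consequence involves no regularity assumption.

\begin{corollary}\label{cor:arc}
Let \(A\) be a Noetherian ring and \(a\in A\). Suppose that some nonzero
finitely generated \(A\)-module \(N\) is \(s\)-exact for \(a\). Then there are
a DVR \(V\), a nonzero nonunit \(c\in V\), and a ring homomorphism
\[
A\longrightarrow V/(c^s),\qquad a\longmapsto c.
\]
\end{corollary}
\begin{proof}
Divide by \(\Ann N\) and localize at a minimal prime. We may thus assume that
\(A\) is Artinian local and \(N\) is faithful. By Cohen's structure theorem,
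\(A=R/I\) with \(R\) regular local. Lift \(a\) to \(f\in R\). Since \(f^sN=0\)
and \(fN\ne0\), the element \(f\) is a nonzero nonunit. Lemma~\ref{lem:pd} and
Theorem~\ref{thm:rigidity} give \(V\) with \(IV=f^sV\). Take \(c=f\).
\end{proof}

\begin{remark}
For example, every nonzero Noetherian flat \(\mathbb Z/p^s\)-algebra maps to
\(V/p^sV\) for some DVR \(V\) of mixed characteristic \((0,p)\), whether or not
it lifts to characteristic zero.
\end{remark}

\section{Colon ideals and missing block sizes}\label{sec:colon}

It remains to see that the valuation just constructed is incompatible with a
small \L ojasiewicz exponent, and also with the differential condition.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since \(\cL_I(f)\) is finite, \(f\) acts nilpotently on \(M\). Hence
\(f^{j-1}M\ne f^jM\). If the conclusion fails, Lemma~\ref{lem:subquotient}
gives a nonzero finitely generated \(s\)-exact module \(N\) with \(IN=0\).
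Localize at a minimal prime of its support. Then \(N\) has finite length and
\(f\) is a nonzero nonunit. Lemma~\ref{lem:pd} and Theorem~\ref{thm:rigidity}
give a discrete valuation \(v\), nonnegative on \(R\), with
\[
0<v(f)<\infty,\qquad v(I)\ge s\,v(f).
\]
If \(f^p\in\overline{I^q}\), then \(p\,v(f)\ge q\,v(I)\ge qs\,v(f)\). Thus
\(\cL_I(f)\ge s\), a contradiction. The boxed assertion of the theorem is the
case \(s=2\), \(M=R/I\), by \eqref{eq:dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(a)]
Suppose that \(B_j(M)=0\). Lemma~\ref{lem:subquotient} and
Corollary~\ref{cor:arc} give a homomorphism \(A\to D=V/(c^2)\) with
\(a\mapsto c\). This makes \(D\) an Artinian local \(k\)-algebra. In
characteristic zero such an algebra has a coefficient field \(L\supseteq k\);
see \cite[Lemma~4.1]{Z}. Hence \(D\simeq L[t]/(t^{2m})\) and \(c=et^m\), with
\(m\ge1\) and \(e\) a unit. Differentiation in \(t\) induces a \(k\)-derivation
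\[
\theta:A\longrightarrow D/(c)=L[t]/(t^m).
\]
The target is killed by \(a\), so \(da\in a\Omega_{A/k}\) forces
\(\theta(a)=0\). But \(\theta(a)=met^{m-1}\ne0\).
\end{proof}

This part of Theorem~\ref{thm:diff} can also be reached by adapting the trace
of \cite[Lemma~3.2]{Z} to the module of Lemma~\ref{lem:subquotient}. The local
refinement \cite[Theorem~1.2]{Z} extends to every \(j\), by the same use of
Nakayama's lemma.

\begin{corollary}\label{cor:local}
Let \((R,\mathfrak n)\) be a local ring, \(f\in\mathfrak n\), and
\(f^{j-1}\notin I\). Assume that \(R\) is regular and \(\cL_I(f)<2\), or that
\(A=R/I\) is a Noetherian algebra over a field \(k\) of characteristic zero and
\(d[f]\in f\Omega_{A/k}\). Then
\[
I:f^j\not\subseteq(I:f^{j-1})+(f)+\mathfrak n(I:f^j).
\]
\end{corollary}
\begin{proof}
Nakayama's lemma gives \(f^{j-1}(R/I)\ne f^j(R/I)\). In both cases, therefore,
\(B=B_j(R/I)\) is a nonzero finitely generated module. By
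\eqref{eq:dictionary}, containment would give \(B=\mathfrak nB\).
\end{proof}

\section{Counting the blocks}\label{sec:count}

To prove Theorem~\ref{thm:diff}(b), we express the dimension of
\(a^{j-1}M/a^{j+1}M\) as the topological index of a matrix whose size and
degree are controlled by \(b_j\).

A continuous map \(G\) from a punctured neighbourhood of \(0\in\CC^n\) to
\(\mathrm{GL}_e(\CC)\) has an index
\(\ind G\in\pi_{2n-1}(\mathrm{GL}_\infty(\CC))\simeq\mathbb Z\), its class on a
small sphere. The index is homotopy invariant and additive under block sums and
products. It vanishes if \(G\) extends invertibly over \(0\). If \(\kappa\) is
the Koszul differential of \(x_1,\ldots,x_n\), then \(\kappa+\kappa^*\), as a
map from even to odd degrees, has index \(\pm1\) \cite{ABS}.

\begin{lemma}\label{lem:degree}
Let \(e\ge n\) and \(m\ge1\). If the entries of \(G\) are polynomials of degree
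at most \(m\) in \(x,\bar x\), then \(|\ind G|\le(me)^{2n}\).
\end{lemma}
\begin{proof}
In the space of \(e\times(e-n+1)\) matrices, those of nonmaximal rank form a
variety \(\Sigma\) of codimension \(n\) and degree \(\binom en\)
\cite[Section~14.4]{Fu}. Its complement is homotopy equivalent to
\(U(e)/U(n-1)\). Linking number with \(\Sigma\) identifies \(\pi_{2n-1}\) of
this space with \(\mathbb Z\), and the map to it from
\(\pi_{2n-1}(U(e))=\mathbb Z\) is multiplication by \(\pm(n-1)!\) \cite{Bo}.

Let \(G'\) consist of the first \(e-n+1\) columns of \(G\), and fix a small
ball about \(0\). After adding a small generic constant matrix, \(G'\) meets
\(\Sigma\) only at smooth points and transversally, and the linking number on
the boundary sphere is unchanged. So \(|\ind G|\) is at most the number of
points of the ball with \(G'(x,\bar x)\in\Sigma\). By transversality, each
gives an isolated solution \((x,y)=(x,\bar x)\in\CC^{2n}\) of
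\[
\bigl(G'(x,y),\,\overline{G'}(y,x)\bigr)\in\Sigma\times\Sigma,
\]
where \(\overline{G'}\) has the conjugate coefficients. The graph of the
left-hand side has degree at most \(m^{2n}\). B\'ezout's inequality
\cite[Section~12.3]{Fu} bounds the number of isolated solutions by
\(m^{2n}\binom en^2\le(me)^{2n}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(b)]
The data descend to a finitely generated subfield of \(k\), which embeds in
\(\CC\). Field extension affects neither the \(b_i\) nor the condition
\(da=0\), so we may take \(k=\CC\). Put
\[
N=a^{j-1}M/a^{j+1}M,\qquad H=(0:_Na)/aN=B_j(M),\qquad b=\dim H.
\]
We may assume \(N\ne0\), and then \(b\ge1\) by part (a). Since
\(\dim N\ge b_j+b_{j+1}+\cdots\), it suffices to prove \(\dim N\le(2^nb)^{4n}\).

Write \(I=(g_1,\ldots,g_r)\) and lift \(a\) to a polynomial \(f_0\). As
\(da=0\), there are polynomials \(c_i\) with \(df_0\equiv\sum c_i\,dg_i\)
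modulo \(I\). Then \(f=f_0-\sum c_ig_i\) also lifts \(a\), and
\(J_f\subseteq I\). Put \(|g|=\max_i|g_i|\), which is positive away from \(0\).
By \eqref{eq:gradient},
\begin{equation}\label{eq:small}
|f|\le C|x|\,|g|\quad\text{near }0.
\end{equation}
Here and below, \(C\) denotes a positive constant that may change.

\emph{Step 1: a matrix factorization of index \(\pm\dim N\).}
We use an explicit form of the construction of Shamash and Eisenbud
\cite{Sh,Ei}. Let \(R=\CC\{x\}\), let \(X_i\) be the action of \(x_i\) on
\(N\), and put \(F=R\otimes_\CC N\otimes_\CC\bigwedge\CC^n\). Write
\(\epsilon_i\) and \(\iota_i\) for the standard exterior multiplications and
contractions. With the differential \(\kappa=\sum(x_i-X_i)\iota_i\), the module
\(F\) is a free resolution of \(N\) over \(R\). For a polynomial \(h\) killing
\(N\), write \(h(x)-h(y)=\sum h_i(x,y)(x_i-y_i)\) and put
\(\eta_h=\sum h_i(x,X)\epsilon_i\). These operators anticommute with one
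another, and \(\kappa\eta_h+\eta_h\kappa=h\). For \(0\le t\le1\), the odd
operator \(Q_t=\kappa+t\eta_{f^2}\) therefore satisfies
\[
Q_t^2=tf^2,\qquad Q_t\eta_{g_i}+\eta_{g_i}Q_t=g_i.
\]

Regard \(F\) as a vector bundle near \(0\), with a continuous Hermitian metric
for which \(F_{\rm ev}\perp F_{\rm odd}\). If \(T,\alpha,\beta\) are continuous
endomorphisms and \(h\) is a function, then taking the inner product with a
vector \(\xi\) shows that
\begin{equation}\label{eq:homotopy}
h=T\alpha+\beta T\quad\Longrightarrow\quad
|h|\,|\xi|\le C\bigl(|T\xi|+|T^*\xi|\bigr).
\end{equation}
Put \(\rho=(|Q_t\xi|^2+|Q_t^*\xi|^2)^{1/2}\). By \eqref{eq:homotopy} and
\eqref{eq:small}, near \(0\) we have
\begin{equation}\label{eq:gap}
\begin{gathered}
|g|\,|\xi|\le C\rho,\qquad|f|\,|\xi|\le C|x|\rho,\\
|(Q_t+Q_t^*)\xi|^2\ge\rho^2-2|f|^2|\xi|^2\ge\rho^2/2.
\end{gathered}
\end{equation}
The estimates are uniform in \(t\) and along a segment of metrics. Hence
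\(Q_t+Q_t^*:F_{\rm ev}\to F_{\rm odd}\) is invertible on a punctured
neighbourhood of \(0\), with index independent of \(t\) and of the metric. At
\(t=0\), replace \(X_i\) by \(\lambda X_i\) and let \(\lambda\) go from \(1\)
to \(0\). The complex stays exact at every \(x\ne0\), since the \(X_i\) are
nilpotent. It ends as a sum of \(\dim N\) Koszul complexes. Thus \(Q=Q_1\)
satisfies
\begin{equation}\label{eq:index}
|\ind(Q+Q^*)|=\dim N.
\end{equation}

\emph{Step 2: a differential with homology \(H\).}
Let \(\gamma\) act as \(\sqrt{-1}\) on \(F_{\rm ev}\) and as \(-\sqrt{-1}\) on
\(F_{\rm odd}\). Then \(\delta=Q+f\gamma\) has square zero. The augmentation
\(F\to N\) intertwines \(\delta\) with \(\sqrt{-1}\,a\). Its kernel is acyclic
for \(\kappa\), and \(\delta-\kappa\) does not lower the exterior degree. The
lowest component of a \(\delta\)-cycle in the kernel can therefore be removed
by subtracting a \(\delta\)-boundary. Repeating this shows that the kernel is
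\(\delta\)-acyclic. Hence \(\ker\delta/\operatorname{im}\delta\simeq H\).

\emph{Step 3: bounding the size.}
By the long exact homology sequence, reducing \((F,\delta)\) modulo
\(x_1,\ldots,x_n\) in turn at most doubles the dimension of the homology each
time. Since \(\delta\equiv Q\) modulo \(\m\), the homology of \((F/\m F,Q)\)
has dimension at most \(2^nb\).

The operator \(Q\) is a pair of square matrices \((\phi,\psi)\) with
\(\phi\psi=\psi\phi=f^2\). By changing bases of \(F_{\rm ev}\) and
\(F_{\rm odd}\), split off summands \((1,f^2)\) and \((f^2,1)\) until the
remaining pair \((\phi_0,\psi_0)\) has all entries in \(\m\). The homology bound
shows that \(\phi_0\) has size at most \(e=2^{n-1}b\). Choose the metric for
which the new bases are orthonormal. On the removed summands \(Q+Q^*\) is
invertible at \(0\). So \(G=\phi_0+\psi_0^*\) has \(|\ind G|=\dim N\), by
\eqref{eq:index}. Adding an identity block, we may assume that \(G\) has size
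exactly \(e\), and \(e\ge n\).

\emph{Step 4: bounding the degree.}
Each \(h=x_i^b\) kills \(H\). Put \(D=\operatorname{im}\delta\) and \(L=F/D\).
The sequences \(0\to D\to F\to L\to0\) and \(0\to H\to L\to D\to0\) give exact
sequences
\[
\Ext_R^{q+1}(L,-)\longrightarrow\Ext_R^q(L,-)\longrightarrow\Ext_R^q(H,-)
\qquad(q\ge1).
\]
Since \(\Ext_R^{n+1}=0\), descending induction shows that \(h^n\) kills
\(\Ext_R^1(L,D)\). Thus multiplication by \(h^n\) on \(D\) extends to a map
\(F\to D\), which we write as \(\delta\beta\). Then
\(\delta(h^n-\beta\delta)=0\), so \(h(h^n-\beta\delta)=\delta\alpha\) for some
\(\alpha\). With \(m=(n+1)b\), this reads
\(x_i^m=\delta\alpha+h\beta\delta\). Apply \eqref{eq:homotopy} to \(\delta\)
and use \eqref{eq:gap}:
\[
|x|^m|\xi|\le C\bigl(\rho+|f|\,|\xi|\bigr)\le C\,|(Q+Q^*)\xi|.
\]
In particular, \(\|G(x)^{-1}\|\le C|x|^{-m}\). The Taylor polynomial of \(G\)
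of degree \(m\) in \(x,\bar x\) differs from \(G\) by \(O(|x|^{m+1})\), so it
has the same index. Lemma~\ref{lem:degree} now gives
\[
\dim N\le\bigl((n+1)2^{n-1}b^2\bigr)^{2n}\le(2^nb)^{4n}.\qedhere
\]
\end{proof}

\section{Jacobian ideals in arbitrary characteristic}\label{sec:jacobian}

Let \(k\) be any field, \(R=k[[x_1,\ldots,x_n]]\), and \(0\ne f\in\m^2\). The
critical locus of \(f\) may have any dimension.

\begin{corollary}\label{cor:jacobian}
Assume that \(\cL_{J_f}(f)<2\), as is always the case in characteristic zero.
Let \(\nu\) be the least integer with \(f^\nu\in J_f\). Then, for
\(1\le j\le\nu\),
\[
\boxed{J_f:f^j\not\subseteq(J_f:f^{j-1})+(f)+\m(J_f:f^j).}
\]
If \(J_f\) is \(\m\)-primary, the sizes of the Jordan blocks of \(f\) on
\(R/J_f\) are exactly \(1,2,\ldots,\nu\). If moreover
\(\operatorname{char}k=0\) and \(\tau=\dim_kR/(J_f,f)\), then
\[
\dim_k\frac{(J_f:f)+(f)}{(J_f,f)}\ge2^{-n}\tau^{1/(4n)}.
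\]
\end{corollary}
\begin{proof}
In characteristic zero the assumption follows from \eqref{eq:gradient}. The
first two conclusions follow from Corollary~\ref{cor:local} and
\eqref{eq:dictionary}. For the last, \(d[f]=0\) in \(\Omega_{(R/J_f)/k}\) by
\cite[Lemma~6.1]{Z}, and the total number of blocks is \(\tau\). Apply
Theorem~\ref{thm:diff}(b) with \(j=1\).
\end{proof}

Ma and Zuo conjectured, for isolated singularities in any characteristic, that
\(f\in\overline{J_f}\) implies \(J_f:f\not\subseteq\overline{J_f}\)
\cite[Conjecture~3.10]{MZ}. This was disproved in \cite{Z,ZZ}. By
Corollary~\ref{cor:jacobian}, their hypothesis does imply
\(J_f:f\not\subseteq(J_f,f)\), in every characteristic and dimension.

Theorem~\ref{thm:rigidity} also applies directly to the hypersurface \(f=0\).

\begin{corollary}
If \(\operatorname{char}k=0\), then \(J_f\) annihilates no nonzero
\(R/(f)\)-module of finite length and finite projective dimension.
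\end{corollary}
\begin{proof}
Such a module would give a valuation with \(v(\m)>0\) and \(v(J_f)\ge v(f)\),
where \(v(f)\) is finite. This contradicts \eqref{eq:gradient}.
\end{proof}

\section{The threshold is optimal}\label{sec:sharp}

We finish by constructing an \(s\)-exact module whenever the \L ojasiewicz
exponent permits one.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Since \(\cL_I(f)\ge s\), we have \(f\ne0\). Let \(S=R[I/f^s]\), a subring of
the fraction field of \(R\). We claim that \(fS\ne S\). Otherwise there are
\(q\ge1\) and \(h_i\in I^i\) with
\[
1-fh_0=\sum_{i=1}^qh_i/f^{si-1}.
\]
The left side is a unit of \(R\). So for every discrete valuation \(v\)
nonnegative on \(R\), some \(i\) with \(1\le i\le q\) satisfies
\(i\,v(I)\le(si-1)v(f)\), and hence \(q\,v(I)\le(sq-1)v(f)\). It follows that
\(f^{sq-1}\in\overline{I^q}\), contrary to \(\cL_I(f)\ge s\).

Choose a maximal ideal \(\mathfrak q\) of \(S\) containing \(f\). It contains
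\(I\), because \(I\subseteq f^sS\), and so it contains \(\m\). By the
Nullstellensatz, \(S/\mathfrak q\) is finite over \(R/\m\). Choose a prime
\(\mathfrak p\) of \(S_{\mathfrak q}\) maximal among those not containing
\(f\). The punctured spectrum of a Noetherian local ring is Jacobson, so
\(D=S_{\mathfrak q}/\mathfrak p\) is a one-dimensional local domain. The module
\(M=D/f^sD\) is nonzero, has finite length over \(R\), and is killed by \(I\).
Since \(f\) is a nonzerodivisor on \(D\), we have \(B_j(M)=0\) for \(j\ne s\).
\end{proof}

\begin{remark}
The threshold \(2\) is already visible for Jacobian ideals. In characteristic
\(p\), take \(f=x^p+x^{e+1}\in k[[x]]\), with \(e>p\) and \(p\nmid e+1\). Then
\(J_f=(x^e)\) and \(\cL_{J_f}(f)=e/p\). The ideal \(J_f:f=(x^{e-p})\) lies in
\((J_f,f)=(x^p)\) exactly when \(e/p\ge2\).
\end{remark}

Regularity cannot be weakened either.

\begin{corollary}
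A Noetherian local ring \((R,\m)\) with infinite residue field is regular if
and only if \(I:f\not\subseteq(I,f)\) for every proper ideal \(I\) and every
\(f\in\overline I\).
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. Suppose that \(R\) is not regular, and
let \(\mathfrak a\) be a reduction of \(\m\) generated by \(\dim R\) elements.
Then \(\mathfrak a+\m^2\ne\m\), so there is an ideal
\(I\supseteq\mathfrak a+\m^2\) of colength two. Any \(f\in\m\setminus I\) is
integral over \(I\) and satisfies \(I:f=\m=(I,f)\).
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether
Theorem~\ref{thm:diff}(b) holds with a linear bound
\(b_j\ge c_n(b_j+b_{j+1}+\cdots)\) for some \(c_n>0\). Nor do we know whether
\eqref{eq:old} remains true when \(A\) is not Noetherian.
\end{remark}

\end{document}
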